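\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{{\vec{\sigma}}}
\newcommand{\vt}{{\vec{\tau}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the Parisi formula in the generalized
Sherrington-Kirkpatrick model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{P} Panchenko proved the Parisi formula for spins with an
arbitrary bounded prior, both at a given self-overlap and for the whole
system. We give a short self-contained proof of both statements. The lower
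bound is a cavity computation in a weak hierarchical external field. The
concentration of the overlap that it requires follows from Jensen's
inequality, Gaussian integration by parts and a shift of the Gaussian
measure.
\end{abstract}

\section{Introduction and main results.}

The Parisi formula for the Sherrington-Kirkpatrick (SK) model was proved by
Guerra \cite{G} and Talagrand \cite{T}, and was extended to general bounded
priors by Panchenko \cite{P}. The proof in \cite{P} uses an interpolation
for two coupled copies of the system, a study of the near minimizers of the
Parisi functional, and a large deviation argument for the self-overlap. A
second approach combines the cavity scheme of Aizenman, Sims and Starr
\cite{ASS} with the Ghirlanda-Guerra identities and ultrametricity
\cite{P-U,P-mixed}; for general priors see \cite{P-vec,C}. A third is due
to Aronow and Lopatto \cite{AL}, who treated the SK model at zero field by
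means of the $N$-dimensional Parisi equation, its diffusion, gauge symmetry
and the Brascamp-Lieb inequality. Ho \cite{Ho} and Chen, Ho and Issa
\cite{CHI} adapted this method to general priors by discretizing the spins
and constraining their empirical measure, and \cite{CHI} identifies the
limit through viscosity solutions of Hamilton-Jacobi equations. The proof
given here works with the finite recursion that defines the formula and
relies on no result from these papers.

We begin with the model. Let $\nu$ be a Borel probability measure on a
bounded set $\Sigma\subseteq\Reals$, and write $\nu$ also for its powers.
Let $[d,D]$ be the smallest interval that contains $\sigma^2$ almost
surely. After removing a null set, $d\leq\sigma^2\leq D$ on $\Sigma$. For
$\vs^1,\vs^2\in\Sigma^N$ put $R_{i,j}=N^{-1}\vs^i\cdot\vs^j$; for a single
configuration, $R_{1,1}=N^{-1}|\vs|^2$. Let $H_N$ be a jointly measurable
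centered Gaussian process on $\Sigma^N$ such that
\begin{equation}
\sup_{\vs^1,\vs^2}\Bigl|\frac1N\e H_N(\vs^1)H_N(\vs^2)-\xi(R_{1,2})\Bigr|
\leq c(N),\qquad c(N)\to0.
\label{cov}
\end{equation}
We assume that $\xi$ is convex and twice continuously differentiable, with
$\xi(0)=\xi'(0)=0$. This is implied by the hypotheses of \cite{P}. For
$u\in[d,D]$ and $\eps>0$ let
$$
Z_N=\int_{\Sigma^N}\exp H_N\,d\nu,\qquad
Z_N(u,\eps)=\int_{\{|R_{1,1}-u|\leq\eps\}}\exp H_N\,d\nu,
$$
and let $F_N=N^{-1}\e\log Z_N$ and $F_N(u,\eps)=N^{-1}\e\log Z_N(u,\eps)$.

The parameters of the formula are $k\geq1$, $\lambda\in\Reals$ and two
sequences
\begin{equation}
0=m_0\leq m_1\leq\ldots\leq m_k=1,\qquad
0=q_0\leq q_1\leq\ldots\leq q_{k+1}=u.
\label{mq}
\end{equation}
Let $z_0,\ldots,z_k$ be independent centered Gaussian variables with
$\e z_l^2=\xi'(q_{l+1})-\xi'(q_l)$, and set
$$
X_{k+1}=\log\int_\Sigma\exp\Bigl(\sigma\sum_{l=0}^kz_l+\lambda\sigma^2\Bigr)
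d\nu(\sigma),\qquad
X_l=\frac1{m_l}\log\e_l\exp m_lX_{l+1}.
$$
Here $\e_l$ averages over $z_l$, and $X_l=\e_lX_{l+1}$ if $m_l=0$. With
$\theta(q)=q\xi'(q)-\xi(q)$, define
\begin{equation}
\cP_k(\vec m,\vec q,\lambda,u)=-\lambda u+X_0
-\frac12\sum_{l=1}^km_l\bigl(\theta(q_{l+1})-\theta(q_l)\bigr),
\label{Pk}
\end{equation}
$$
\cP(\xi,u)=\inf_{k,\vec m,\vec q,\lambda}\cP_k(\vec m,\vec q,\lambda,u),
\qquad
\cP(\xi)=\sup_{d\leq u\leq D}\cP(\xi,u).
$$
The value $\cP(\xi,u)=-\infty$ is allowed. The following are the two main
theorems of \cite{P}.

\begin{theorem}\label{Th1}
For every $u\in[d,D]$ there is a positive sequence $\eps_N^0\to0$ such
that, whenever $\eps_N\geq\eps_N^0$ and $\eps_N\to0$,
$$
\lim_{N\to\infty}F_N(u,\eps_N)=\cP(\xi,u).
$$
\end{theorem}

\begin{theorem}\label{Th2}
The free energy $F_N$ converges to $\cP(\xi)$ as $N\to\infty$.
\end{theorem}

The main task is the lower bound. We take $m_l=l/k$ and add a weak Gaussian
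field at each step of the recursion. We then show that two replicas which
share the first $l$ steps have an overlap that is essentially at most
$p_{l+2}$ and has mean $p_l$, for some nonrandom monotone bounded sequence
$(p_l)$. Since $p_{l+2}-p_l$ is of order $1/k$ on average, the overlap
concentrates, and a cavity computation gives (\ref{Pk}) with $q_l$ close to
$p_l$. The constraint on the self-overlap is replaced by a concave penalty,
whose slope becomes the parameter $\lambda$. As a result no large deviation
estimate is needed, and the endpoints $u=d,D$ are not special.

Several ingredients come from earlier work. The identities of Section
\ref{SecP} are variants of those in \cite{T,P}, the upper bound is Guerra's
\cite{G} in the form given in \cite{P}, and Section \ref{SecCav} is a
version of the scheme of \cite{ASS}. Proposition \ref{Sync} is a
synchronization statement in the sense of \cite{P-ms}. Mourrat \cite{M}
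derived such a statement from ultrametricity, and we borrow from him the
hierarchical field with equally spaced $m_l$ and the choice of the
perturbation at an extremum. The martingale of conditional magnetizations
is central to \cite{AL,Ho,CHI}, and \cite{AL} compares its values at nearby
levels; see also \cite{EK}. A shift of the branching depth, controlled on
average by a martingale bound, is used for diluted models in \cite{O}.
Inequality (\ref{loc}) is an analogue of the covariance bound in stochastic
localization \cite{E,EM}. What we believe to be new is the elementary proof
of Proposition \ref{Sync} and the treatment of the self-overlap. We do not
obtain the rates of \cite{AL} or the non-convex results of \cite{Ho,CHI}.

\medskip
{\bf Organization of the paper.}
Section \ref{SecP} contains two lemmas about the recursion, and Section
\ref{SecG} the interpolation formula and the upper bound. The overlap is
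studied in Section \ref{SecO} and the cavity computation is done in Section
\ref{SecCav}. Theorems \ref{Th1} and \ref{Th2} are deduced in Sections
\ref{SecLoc} and \ref{SecGl}. Throughout, $L$ is a constant that depends
only on $\xi$, $D$ and $\sup_Nc(N)$, while $K$ may also depend on $k$. Both
may change from line to line.

\section{Parisi functional.}\label{SecP}

Fix $\vec m$ as in (\ref{mq}). Put $m_{k+1}=0$ and $w_j=m_j-m_{j-1}$ for
$1\leq j\leq k+1$. Then $w_j\geq0$ for $j\leq k$, $w_{k+1}=-1$ and
$\sum_j|w_j|=2$. Summation by parts gives
\begin{equation}
\cP_k(\vec m,\vec q,\lambda,u)=-\lambda u+X_0
+\frac12\sum_{j=1}^{k+1}w_j\theta(q_j).
\label{Pk2}
\end{equation}

Consider $k+1$ independent centered Gaussian families, which we call
{\it levels} $0,\ldots,k$, and a set $S\subseteq\Sigma^N$ with $\nu(S)>0$.
By a {\it Hamiltonian} on $S$ we mean a sum
$$
\cH(\vs)=f(\vs)+\sum_{l=0}^kh_l(\vs),
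$$
where $f$ is bounded, measurable and nonrandom, and $h_l$ is a jointly
measurable process of bounded variance whose values belong to level $l$.
For $l<k$ let $\e_l$ be the expectation over level $l$. Let $\e_k$ be the
expectation over level $k$ followed by the integral over $\vs\in S$ with
respect to $\nu$, so that the spins are part of the last level. Define
\begin{equation}
Y_{k+1}=\cH(\vs),\qquad Y_l=\frac1{m_l}\log\e_l\exp m_lY_{l+1},\qquad
\Phi(\cH)=Y_0,
\label{rec}
\end{equation}
with the same convention when $m_l=0$. By Jensen's inequality the $Y_l$
have exponential moments of all orders and both signs, which justifies the
differentiations below.

It is immediate from (\ref{rec}) that $\Phi$ increases with $S$, commutes
with the addition of a constant, and is additive over independent
Hamiltonians on the factors of a product set. In particular, let the
vectors $\vec z_l\in\Reals^N$ belong to level $l$ and have independent
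coordinates distributed as $z_l$. Since $m_k=1$, on $S=\Sigma^N$ we have
\begin{equation}
\Phi\Bigl(\sum_{l=0}^k\vs\cdot\vec z_l+\lambda|\vs|^2\Bigr)=NX_0.
\label{prod}
\end{equation}

The variables $W_l=\exp m_l(Y_{l+1}-Y_l)$ satisfy $\e_lW_l=1$. Hence
$W_0\cdots W_k$ is a probability density for the Gaussian variables and
$\vs$ together, and we denote the corresponding expectation by
$\la\cdot\ra$. For $l\leq k$ let $\cF_l$ be generated by the levels below
$l$, and let $\cF_{k+1}$ be generated by all levels and $\vs$. The
conditional expectation given $\cF_l$ is
$$
\la V\ra_l=\e_l\cdots\e_k(W_l\cdots W_kV)\quad(l\leq k),\qquad
\la V\ra_{k+1}=V.
$$
Let $\gamma_l$ be the conditional law of $\vs$ given $\cF_l$. For a
function $\zeta(\vs^1,\vs^2)$ put
$\mu_l(\zeta)=\la\gamma_l^{\otimes2}(\zeta)\ra$. Thus under $\mu_l$ the two
replicas are conditionally independent given $\cF_l$, and under $\mu_{k+1}$
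they coincide. If $\cH$ depends on a parameter $t$, then (\ref{rec}) gives
$\partial_tY_l=\e_lW_l\partial_tY_{l+1}$, and so
\begin{equation}
\partial_tY_l=\la\partial_t\cH\ra_l.
\label{der}
\end{equation}

\begin{lemma}\label{Jensen}
Let $(Y_l')$ be the sequence (\ref{rec}) for a second Hamiltonian $\cH+V$.
If $l\leq k$ and $m_l>0$, then the average associated with $\cH$ satisfies
$$
\la\exp m_lV\ra_l\leq\exp m_l(Y_l'-Y_l).
$$
\end{lemma}
{\bf Proof.}
By (\ref{rec}), the right side equals
$\la\exp m_l(Y_{l+1}'-Y_{l+1})\ra_l$. This settles the case $l=k$. For
$l<k$, downward induction and Jensen's inequality with
$m_l/m_{l+1}\leq1$ give
$$
\exp m_l(Y_{l+1}'-Y_{l+1})\geq\la\exp m_{l+1}V\ra_{l+1}^{m_l/m_{l+1}}
\geq\la\exp m_lV\ra_{l+1},
$$
and it remains to apply $\la\cdot\ra_l$.
\qed

\begin{lemma}\label{IBP}
Let $\eta$ be a jointly measurable process of bounded variance with values
in level $l$, and let $\zeta(\vs^1,\vs^2)=\e\eta(\vs^1)h_l(\vs^2)$. Then
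$$
\la\eta(\vs)\ra_l=-\sum_{j=l+1}^{k+1}w_j
\bigl\la\gamma_j^{\otimes2}(\zeta)\bigr\ra_l.
$$
\end{lemma}
{\bf Proof.}
We have $W_l\cdots W_k=\exp(-m_lY_l-\sum_{j>l}w_jY_j)$. Fix $\vs$ and
integrate by parts in the single Gaussian variable $\eta(\vs)$. If its
variance $v$ is positive, then $h_l(\cdot)$ is the sum of
$\eta(\vs)\zeta(\vs,\cdot)/v$ and a process independent of $\eta(\vs)$. The
factor $\eta(\vs)$ is therefore replaced by the derivative with respect to
$h_l$ in the direction $\zeta(\vs,\cdot)$; this also holds trivially if
$v=0$. The variable $Y_l$ does not depend on $h_l$. For $j>l$ the
derivative of $Y_j$ is $\gamma_j(\zeta(\vs,\cdot))$, by (\ref{der}).
Integrating over $\vs$, we get
$$
\la\eta(\vs)\ra_l=-\sum_{j>l}w_j\bigl\la\gamma_j(\zeta(\vs,\cdot))\bigr\ra_l.
$$
Conditioning the $j$th term on $\cF_j$ gives the result.
\qed

\section{Guerra's interpolation.}\label{SecG}

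Let $\cH^i=f^i+\sum_lh_l^i$, $i=0,1$, and $\cE$ be three independent
Hamiltonians. For $0\leq t\leq1$ and $1\leq j\leq k+1$ set
\begin{align*}
\cH^t&=tf^1+(1-t)f^0+\sum_{l=0}^k\bigl(\sqrt t\,h_l^1+\sqrt{1-t}\,h_l^0\bigr),\\
\Delta_j(\vs^1,\vs^2)&=\sum_{l<j}\bigl(\e h_l^1(\vs^1)h_l^1(\vs^2)
-\e h_l^0(\vs^1)h_l^0(\vs^2)\bigr).
\end{align*}

\begin{lemma}\label{Int}
The function $\varphi(t)=\Phi(\cH^t+\cE)$ is continuous on $[0,1]$, and for
$0<t<1$,
\begin{equation}
\varphi'(t)=\la f^1-f^0\ra-\frac12\sum_{j=1}^{k+1}w_j\mu_j(\Delta_j),
\label{int}
\end{equation}
where the averages are those of $\cH^t+\cE$. In particular,
\begin{equation}
|\varphi(t)-\varphi(0)|\leq\sup|f^1-f^0|+\max_j\sup|\Delta_j|.
\label{crude}
\end{equation}
\end{lemma}
{\bf Proof.}
Continuity follows by dominated convergence. By (\ref{der}),
$\varphi'(t)=\la f^1-f^0\ra+\sum_l\la\eta_l\ra$, where
$\eta_l=h_l^1/(2\sqrt t)-h_l^0/(2\sqrt{1-t})$. The covariance of $\eta_l$
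with the level $l$ part of $\cH^t+\cE$ is half the $l$th summand in the
definition of $\Delta_j$. Apply Lemma \ref{IBP} and sum over $l$.
\qed

\begin{proposition}\label{Upper}
For all $u\in[d,D]$, $\eps>0$ and all parameters $k,\vec m,\vec q,\lambda$,
$$
F_N(u,\eps)\leq\cP_k(\vec m,\vec q,\lambda,u)+(L+|\lambda|)\eps+c(N).
$$
\end{proposition}
{\bf Proof.}
Let $S=\{|R_{1,1}-u|\leq\eps\}$; we may assume that $\nu(S)>0$. Take
$\cE=0$, $\cH^1=H_N$ placed at level $0$, and
$\cH^0=\sum_l\vs\cdot\vec z_l+\lambda(|\vs|^2-Nu)$. Then
$\varphi(1)=NF_N(u,\eps)$, and $\varphi(0)\leq N(X_0-\lambda u)$ by
(\ref{prod}). Also $|f^1-f^0|\leq N|\lambda|\eps$ on $S$. Up to an error of
at most $c(N)$,
$$
N^{-1}\Delta_j=-\theta(q_j)
+\bigl[\xi(R_{1,2})-\xi(q_j)-\xi'(q_j)(R_{1,2}-q_j)\bigr].
$$
The bracket is nonnegative by convexity, and $w_j\geq0$ for $j\leq k$.
Under $\mu_{k+1}$ we have $|R_{1,2}-q_{k+1}|\leq\eps$, so for $j=k+1$ the
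bracket is at most $L\eps$. Hence
$N^{-1}\varphi'(t)\leq\frac12\sum_jw_j\theta(q_j)+(L+|\lambda|)\eps+c(N)$,
and we conclude by (\ref{Pk2}).
\qed

The next consequence of Lemma \ref{Int} takes the place of Gaussian
concentration of measure.

\begin{lemma}\label{Sum}
Let $Z^{(i)}=\beta_i\int_{S_i}\exp H_N\,d\nu$ for $i\leq J$, where
$\beta_i>0$ and $S_i\subseteq\Sigma^N$ are measurable. Then for
$0<m\leq1$,
$$
\frac1m\log\e\Bigl(\sum_{i\leq J}Z^{(i)}\Bigr)^m
\leq\max_{i\leq J}\e\log Z^{(i)}+LmN+\frac{\log J}m.
$$
\end{lemma}
{\bf Proof.}
Null sets $S_i$ can be discarded. Take $\vec m=(0,m,1)$ and $S=S_i$, and
interpolate between copies of $H_N$ placed at level $0$ and at level $1$.
Only $\Delta_1$ is nonzero, $|\Delta_1|\leq LN$ and $w_1=m$. So
(\ref{int}) gives $m^{-1}\log\e(Z^{(i)})^m\leq\e\log Z^{(i)}+LmN$. Now use
$(\sum_iZ^{(i)})^m\leq\sum_i(Z^{(i)})^m$.
\qed

\section{Concentration of the overlap.}\label{SecO}

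In this section and the next we fix $u\in[d,D]$ and $k\geq4$, and take
$m_l=l/k$ for $l\leq k$. Level $0$ will be empty, so that $Y_1=\Phi(\cH)$
and $\la\cdot\ra_1=\la\cdot\ra$. We place $H_N$ at level $1$. For
$1\leq l\leq k$ let $g_l$ be a standard Gaussian vector in $\Reals^N$ that
belongs to level $l$ and is independent of everything else. For
$a\in\Reals^k$ define
$$
G(v)=-k(v-u)^2,\qquad \cE_a(\vs)=\sum_{l=1}^ka_l\,\vs\cdot g_l,
$$
and, on $S=\Sigma^N$,
\begin{equation}
\Phi_N(a)=\Phi\bigl(H_N+NG(R_{1,1})+\cE_a\bigr).
\label{PhiN}
\end{equation}

For any Hamiltonian $\cH+\cE_a$ with $\cH$ independent of $(g_l)$, consider
the martingale $M_l=\la\vs\ra_l$, which ends with $M_{k+1}=\vs$. Since
$\gamma_j^{\otimes2}(\vs^1\cdot\vs^2)=|M_j|^2$, Lemma \ref{IBP} gives
\begin{equation}
\la\vs\cdot g_l\ra_l=a_l\Bigl\la|\vs|^2-\frac1k\sum_{j=l+1}^k|M_j|^2\Bigr\ra_l,
\qquad1\leq l\leq k.
\label{sg}
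\end{equation}
For the Hamiltonian in (\ref{PhiN}) put
$$
p_l=\frac1N\la|M_l|^2\ra,\qquad s_l=p_{k+1}-\frac1k\sum_{j=l+1}^kp_j.
$$
The martingale property implies $0\leq p_1\leq\ldots\leq p_{k+1}\leq D$,
and so $0\leq s_l\leq D$. By (\ref{der}) and (\ref{sg}),
$\partial\Phi_N/\partial a_l=Na_ls_l$. It follows that
$0\leq\Phi_N(a)-\Phi_N(0)\leq ND|a|^2/2$. Therefore, with $B=D+1$ and
$a^0=(1/k,\ldots,1/k)$, the maximum
\begin{equation}
A_N=\max_{a\in\Reals^k}\bigl(\Phi_N(a)-NB|a-a^0|^2\bigr)
\label{AN}
\end{equation}
is attained. From now on $a$ is a fixed maximizer, and $p_l,s_l$ are the
above numbers at this point. The critical point equations
$a_ls_l=2B(a_l-1/k)$ show that
\begin{equation}
\frac1k\leq a_l\leq\frac2k,\qquad\mbox{and hence}\qquad
A_N\leq\Phi_N(0)+\frac{LN}k.
\label{abd}
\end{equation}
Comparing the values in (\ref{AN}) at $a+b$ and at $a$, we also obtain
\begin{equation}
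\Phi_N(a+b)\leq\Phi_N(a)+N\sum_{l=1}^kb_la_ls_l+NB|b|^2
\quad\mbox{for all }b\in\Reals^k.
\label{quad}
\end{equation}

This inequality forces the overlap to concentrate in every system whose
free energy is close to $\Phi_N$. We write points of $\Sigma^{N+n}$ as
$(\vs,\vt)$ with $\vs\in\Sigma^N$, and the symbols $R_{i,j}$, $M_l$ and
$\cE_a$ continue to refer to the coordinates $\vs$ only.

\begin{proposition}\label{Sync}
Let $\cH$ be a Hamiltonian on $\Sigma^{N+n}$ that is independent of $(g_l)$
and has $h_0=0$. Suppose that $\delta\geq N^{-1/2}$ and
\begin{equation}
|\Phi(\cH+\cE_b)-\Phi_N(b)|\leq N\delta^2\quad\mbox{for all }b\in\Reals^k.
\label{close}
\end{equation}
Then the averages associated with $\cH+\cE_a$ satisfy
\begin{equation}
\la|R_{1,1}-p_{k+1}|\ra\leq K\delta,\qquad
\frac1k\sum_{l=1}^k\mu_l(|R_{1,2}-p_l|)\leq\frac{10D}k+K\delta.
\label{sync}
\end{equation}
\end{proposition}
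{\bf Proof.}
In this proof all averages, and the martingale $M_l$, are those of
$\cH+\cE_a$.

{\bf 1.} ({\it The length of $M_l$.})
Let $T_l=\vs\cdot g_l/(Na_l)$. Apply Lemma \ref{Jensen} at level $1$ with
$V=\pm\delta\,\vs\cdot g_l$, which changes $a_l$ to $a_l\pm\delta$. By
(\ref{close}) and (\ref{quad}),
$$
\Bigl\la\exp\Bigl(\pm\frac{N\delta a_l}k(T_l-s_l)\Bigr)\Bigr\ra
\leq\exp\frac{(B+2)N\delta^2}k.
$$
Add the two inequalities and use Jensen's inequality. Since $N\delta^2\geq1$
and $a_l\geq1/k$, we get
\begin{equation}
\la|T_l-s_l|\ra\leq K\delta,\qquad1\leq l\leq k.
\label{T}
\end{equation}
The density $W_0\cdots W_k$ depends on $g_k$ only through the factor
$\exp(a_k\vs\cdot g_k)$. So, given the other variables, $g_k-a_k\vs$ is a
standard Gaussian vector, and $\la(T_k-R_{1,1})^2\ra\leq Dk^2/N$. As
$s_k=p_{k+1}$, the first bound in (\ref{sync}) follows from (\ref{T}).

For $1\leq l\leq k-1$ put $\rho_l=N^{-1}\la|M_{l+1}|^2\ra_l$. Subtracting
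two consecutive identities (\ref{sg}) gives
$\rho_l=k\la T_{l+1}-T_l\ra_l$, while $p_{l+1}=k(s_{l+1}-s_l)$. Thus
$\la|\rho_l-p_{l+1}|\ra\leq K\delta$ by (\ref{T}). Since
$|M_l|^2\leq N\rho_l$ and $\la|M_l|^2\ra=N\la\rho_{l-1}\ra$, for
$2\leq l\leq k-1$ we have
\begin{equation}
\bigl\la(N^{-1}|M_l|^2-p_{l+1})_+\bigr\ra\leq K\delta,\qquad
N^{-1}\la|M_l|^2\ra\geq p_l-K\delta.
\label{len}
\end{equation}

{\bf 2.} ({\it Shifting the field.})
Fix $1\leq l\leq k-1$ and $y\in\Reals^N$, and consider
$$
V=a_l\,y\cdot\vs-\frac1{m_l}\Bigl(y\cdot g_l+\frac{|y|^2}2\Bigr).
$$
Adding the first term to the Hamiltonian replaces $g_l$ by $g_l+y$. The
second term involves neither the spins nor the levels above $l$. Hence, in
the notation of Lemma \ref{Jensen},
$$
\exp m_lY_l'=\e_l\exp\bigl(m_lY_{l+1}(g_l+y)-y\cdot g_l-|y|^2/2\bigr)
=\exp m_lY_l,
$$
by a change of variables in the Gaussian integral. That lemma now gives
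$$
\bigl\la\exp\bigl(y\cdot(m_la_l\vs-g_l)\bigr)\bigr\ra_l\leq\exp(|y|^2/2).
$$
Average this over $\pm\alpha y$, use $\cosh x\geq1+x^2/2$, and let
$\alpha\to0$. The result is
$\la(y\cdot(m_la_l\vs-g_l))^2\ra_l\leq|y|^2$. The vector $g_l$ is
$\cF_{l+1}$-measurable, and $y\cdot M_{l+1}$ is the best
$\cF_{l+1}$-measurable approximation of $y\cdot\vs$ in mean square. Since
$m_la_l\geq k^{-2}$, we conclude that
\begin{equation}
\bigl\la\bigl(y\cdot(\vs-M_{l+1})\bigr)^2\bigr\ra_l\leq k^4|y|^2.
\label{loc}
\end{equation}
Both sides are quadratic forms, so almost surely this holds for all $y$.

{\bf 3.} ({\it The overlap.})
Let $2\leq l\leq k-2$. Take two copies $(\vs^i,M_{l+1}^i)$, $i=1,2$, of
$(\vs,M_{l+1})$ that are conditionally independent given $\cF_l$. The pair
$(\vs^1,\vs^2)$ has the law $\mu_l$, and
$$
\vs^1\cdot\vs^2=M_{l+1}^1\cdot M_{l+1}^2+(\vs^1-M_{l+1}^1)\cdot\vs^2
+M_{l+1}^1\cdot(\vs^2-M_{l+1}^2).
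$$
By conditional independence and (\ref{loc}), each of the last two terms has
second moment at most $k^4DN$. The first term is at most
$(|M_{l+1}^1|^2+|M_{l+1}^2|^2)/2$, and
$\mu_l(R_{1,2})=N^{-1}\la|M_l|^2\ra$. So (\ref{len}) implies
$$
\mu_l\bigl((R_{1,2}-p_{l+2})_+\bigr)\leq K\delta,\qquad
\mu_l(R_{1,2})\geq p_l-K\delta.
$$
The identity $|x|=2x_+-x$ then gives
$$
\mu_l(|R_{1,2}-p_l|)\leq2(p_{l+2}-p_l)+K\delta.
$$
The terms $2(p_{l+2}-p_l)$ add up to at most $4D$. For each of
$l=1,k-1,k$ we use $|R_{1,2}-p_l|\leq2D$. This proves the second bound in
(\ref{sync}).
\qed

\section{Cavity computation.}\label{SecCav}

We now add $n$ spins to the system. Taking $n>1$ is useful only because no
rate is assumed for $c(N)$. Let
$$
r=r(N,n)=\sqrt{\frac nN}+\frac Nn\bigl(c(N)+c(N+n)\bigr).
$$

\begin{proposition}\label{Cav}
If $n\geq1$ and $r\leq1$, then
$$
\frac{A_{N+n}-A_N}n\geq\cP(\xi,u)-\frac Lk-Kr.
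$$
\end{proposition}
{\bf Proof.}
With $a$ and $(p_l)$ as in Section \ref{SecO}, put $x=p_{k+1}-u$ and choose
the parameters
$$
\lambda=-2kx,\qquad q_0=q_1=0,\qquad
q_l=\min(p_l,u)\ \ (2\leq l\leq k),\qquad q_{k+1}=u.
$$
They satisfy (\ref{mq}), and $|q_l-p_l|\leq|x|$ for $2\leq l\leq k+1$. Let
$Q_{i,j}=n^{-1}\vt^{\,i}\cdot\vt^{\,j}$ be the overlaps of the new spins.
On $\Sigma^{N+n}$ we interpolate between the independent Hamiltonians
\begin{align*}
\cH^1&=H_{N+n}(\vs,\vt)+(N+n)\,G\Bigl(\frac{NR_{1,1}+nQ_{1,1}}{N+n}\Bigr),\\
\cH^0&=H_N(\vs)+NG(R_{1,1})+\sum_{l=1}^k\vt\cdot\vec z_l
+n\lambda(Q_{1,1}-u)+nkx^2,
\end{align*}
where $H_{N+n}$ and $H_N$ are at level $1$ and $\vec z_l\in\Reals^n$. Note
that $z_0=0$, because $q_1=0$. By additivity and (\ref{prod}),
\begin{equation}
\Phi(\cH^0+\cE_b)=\Phi_N(b)+n(X_0-\lambda u+kx^2)
\quad\mbox{for all }b\in\Reals^k.
\label{end0}
\end{equation}

For $\psi\in C^2$ and $R,Q\in[-D,D]$, Taylor's formula gives
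$$
(N+n)\psi\Bigl(\frac{NR+nQ}{N+n}\Bigr)-N\psi(R)
=n\bigl(\psi(R)+\psi'(R)(Q-R)\bigr)
$$
up to an error of at most $2D^2N^{-1}n^2\max_{[-D,D]}|\psi''|$. Take first
$\psi=\xi$. By (\ref{cov}), for $2\leq j\leq k+1$ and up to an error of at
most $Lr$,
$$
n^{-1}\Delta_j=Q_{1,2}\bigl(\xi'(R_{1,2})-\xi'(q_j)\bigr)-\theta(R_{1,2}).
$$
Also $\Delta_1=0=\theta(q_1)$. Hence for every $j$,
\begin{equation}
|n^{-1}\Delta_j+\theta(q_j)|\leq L\bigl(|R_{1,2}-p_j|+|x|+r\bigr).
\label{D}
\end{equation}
Next take $\psi=G$. We have
$$
G(R)+G'(R)(Q-R)=k(R-u)^2-2k(R-u)(Q-u),
$$
which at $R=p_{k+1}$ equals $kx^2+\lambda(Q-u)$. So the nonrandom parts of
$\cH^1$ and $\cH^0$ satisfy
\begin{equation}
n^{-1}|f^1-f^0|\leq K\bigl(|R_{1,1}-p_{k+1}|+r\bigr).
\label{f}
\end{equation}

In particular $|\Delta_j|$ and $|f^1-f^0|$ are at most $Kn$. The last term
in (\ref{end0}) is also at most $Kn$ in absolute value, since
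$|\lambda|\leq2kD$. By (\ref{crude}),
$$
|\Phi(\cH^t+\cE_b)-\Phi_N(b)|\leq Kn
\quad\mbox{for all }t\in[0,1],\ b\in\Reals^k,
$$
where we may take $K\geq1$. Thus Proposition \ref{Sync} applies to each
$\cH^t$ with $\delta=\sqrt{Kn/N}$. Let $\varphi(t)=\Phi(\cH^t+\cE_a)$.
Inserting (\ref{D}), (\ref{f}) and (\ref{sync}) into (\ref{int}), we find
$$
\frac{\varphi'(t)}n\geq\frac12\sum_{j=1}^{k+1}w_j\theta(q_j)
-L|x|-\frac Lk-Kr.
$$
Integrate in $t$ and use (\ref{end0}) and (\ref{Pk2}). Since
$kx^2-L|x|\geq-L^2/(4k)$, this gives
$$
\frac{\Phi(\cH^1+\cE_a)-\Phi_N(a)}n
\geq\cP_k(\vec m,\vec q,\lambda,u)-\frac Lk-Kr.
$$

The Hamiltonian that defines $\Phi_{N+n}(a)$ differs from $\cH^1+\cE_a$
only by the external field on $\vt$. By (\ref{crude}) and (\ref{abd}), this
field changes $\Phi$ by at most $nD|a|^2\leq4Dn/k$. Finally,
$|a-a^0|^2\leq1/k$, so using the point $a$ in the definition of $A_{N+n}$
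gives
$$
A_{N+n}-A_N\geq\Phi_{N+n}(a)-\Phi_N(a)-\frac{nB}k.
$$
The proposition follows because $\cP_k\geq\cP(\xi,u)$.
\qed

\section{Removing the penalty on the self-overlap.}\label{SecLoc}

\begin{proposition}\label{Lower}
For every $u\in[d,D]$ and $\eps>0$,
$$
\liminf_{N\to\infty}F_N(u,\eps)\geq\cP(\xi,u).
$$
\end{proposition}
{\bf Proof.}
We may assume that $\cP(\xi,u)>-\infty$. Fix $k\geq4$. Let
$\bar c(N)=N^{-1}+\sup_{N'\geq N/2}c(N')$ and
$n=n(N)=\lceil N\sqrt{\bar c(N)}\,\rceil$. Then $n/N\to0$ and
$r(N-n,n)\to0$. For any $\kappa<\cP(\xi,u)-L/k$, Proposition \ref{Cav}
shows that $A_N\geq A_{N-n}+\kappa n$ for all large $N$. By induction,
$A_N-\kappa N$ is bounded below. Together with (\ref{abd}), this gives
\begin{equation}
\liminf_{N\to\infty}\frac{\Phi_N(0)}N\geq\cP(\xi,u)-\frac Lk.
\label{soft}
\end{equation}
On the other hand, $G\leq0$ everywhere and $G(v)\leq-k\eps^2$ for
$|v-u|>\eps$. Hence
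\begin{align*}
\Phi_N(0)&=k\log\e\Bigl(\int_{\Sigma^N}
\exp\bigl(H_N+NG(R_{1,1})\bigr)d\nu\Bigr)^{1/k}\\
&\leq k\log\e\bigl(Z_N(u,\eps)+e^{-Nk\eps^2}Z_N\bigr)^{1/k}.
\end{align*}
Apply Lemma \ref{Sum} with $m=1/k$, and note that
$F_N\leq N^{-1}\log\e Z_N\leq L$. Then (\ref{soft}) yields
$$
\cP(\xi,u)\leq
\max\Bigl(\liminf_{N\to\infty}F_N(u,\eps),\,L-k\eps^2\Bigr)+\frac Lk,
$$
and we let $k\to\infty$.
\qed

{\bf Proof of Theorem \ref{Th1}.}
For any $\eps_N\to0$, Proposition \ref{Upper} gives
$\limsup_NF_N(u,\eps_N)\leq\cP(\xi,u)$. If $\cP(\xi,u)=-\infty$, this is
the whole statement. Otherwise, by Proposition \ref{Lower}, there are
$N_1<N_2<\ldots$ such that $F_N(u,1/i)\geq\cP(\xi,u)-1/i$ for $N\geq N_i$.
Put $\eps_N^0=1/i$ for $N_i\leq N<N_{i+1}$, and $\eps_N^0=1$ for $N<N_1$.
Since $F_N(u,\eps)$ is nondecreasing in $\eps$, the lower bound holds for
every sequence $\eps_N\geq\eps_N^0$.
\qed

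\section{Computing global free energy.}\label{SecGl}

{\bf Proof of Theorem \ref{Th2}.}
Since $F_N\geq F_N(u,\eps)$, Proposition \ref{Lower} gives
$\liminf_NF_N\geq\cP(\xi)$. For the other direction take any real
$\kappa>\cP(\xi)$. For each $u\in[d,D]$ there are parameters with
$\cP_k(\vec m,\vec q,\lambda,u)<\kappa$. By Proposition \ref{Upper} there
is then $\eps(u)>0$ such that $\limsup_NF_N(u,\eps(u))\leq\kappa$. Finitely
many of the intervals $(u-\eps(u),u+\eps(u))$ cover $[d,D]$. If
$u_1,\ldots,u_J$ are their centers, then
$Z_N\leq\sum_{i\leq J}Z_N(u_i,\eps(u_i))$. By Jensen's inequality and Lemma
\ref{Sum}, for $0<m\leq1$,
$$
F_N\leq\frac1{Nm}\log\e Z_N^m
\leq\max_{i\leq J}F_N(u_i,\eps(u_i))+Lm+\frac{\log J}{Nm}.
$$
Let $N\to\infty$, then $m\to0$, and then $\kappa\downarrow\cP(\xi)$.
\qed

\begin{thebibliography}{99}

\bibitem{ASS} Aizenman, M., Sims, R., Starr, S.L. (2003)
Extended variational principle for the Sherrington-Kirkpatrick spin-glass
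model. {\it Phys. Rev. B} {\bf 68}, 214403.

\bibitem{AL} Aronow, P.M., Lopatto, P. (2026)
Quantitative Parisi formulas and fluctuations in the
Sherrington-Kirkpatrick model. arXiv:2609.09103.

\bibitem{C} Chen, H.-B. (2023)
Self-overlap correction simplifies the Parisi formula for vector spins.
{\it Electron. J. Probab.} {\bf 28}, no. 170, 1-20.

\bibitem{CHI} Chen, H.-B., Ho, F.-H., Issa, V. (2026)
A formula for the free energy of non-convex vector spin glasses.
arXiv:2610.18744.

\bibitem{EM} El Alaoui, A., Montanari, A. (2022)
An information-theoretic view of stochastic localization.
{\it IEEE Trans. Inform. Theory} {\bf 68}, 7423-7426.

\bibitem{E} Eldan, R. (2020)
Taming correlations through entropy-efficient measure decompositions with
applications to mean-field approximation.
{\it Probab. Theory Related Fields} {\bf 176}, 737-755.

\bibitem{EK} Engler, F., Ko, J. (2026)
Synchronization of enriched spin glasses. arXiv:2611.03587.

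\bibitem{G} Guerra, F. (2003)
Broken replica symmetry bounds in the mean field spin glass model.
{\it Comm. Math. Phys.} {\bf 233}, 1-12.

\bibitem{Ho} Ho, F.-H. (2026)
Convergence of the free energy of vector spin glasses with non-convex
interactions. arXiv:2609.39307.

\bibitem{M} Mourrat, J.-C. (2021)
Nonconvex interactions in mean-field spin glass models.
{\it Probab. Math. Phys.} {\bf 2}, 281-339.

\bibitem{O} OpenAI (2026)
The M\'ezard-Parisi formula for diluted spin glasses.
Preprint, github.com/openai/math.

\bibitem{P} Panchenko, D. (2005)
Free energy in the generalized Sherrington-Kirkpatrick mean field model.
{\it Rev. Math. Phys.} {\bf 17}, 793-857. arXiv:math/0405362.

\bibitem{P-U} Panchenko, D. (2013)
The Parisi ultrametricity conjecture.
{\it Ann. of Math.} {\bf 177}, 383-393.

\bibitem{P-mixed} Panchenko, D. (2014)
The Parisi formula for mixed $p$-spin models.
{\it Ann. Probab.} {\bf 42}, 946-958.

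\bibitem{P-ms} Panchenko, D. (2015)
The free energy in a multi-species Sherrington-Kirkpatrick model.
{\it Ann. Probab.} {\bf 43}, 3494-3513.

\bibitem{P-vec} Panchenko, D. (2018)
Free energy in the mixed $p$-spin models with vector spins.
{\it Ann. Probab.} {\bf 46}, 865-896.

\bibitem{T} Talagrand, M. (2006)
The Parisi formula. {\it Ann. of Math.} {\bf 163}, 221-263.

\end{thebibliography}
\end{document}
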